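\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bk}{\Bbbk}
\newcommand{\bd}{\mathbf{d}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\title{Generalized nil-Coxeter algebras via braid moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A generalized nil-Coxeter algebra arises from the algebra of an Artin
monoid by killing a power of each generator. Khare showed that for
connected diagrams, the finite-dimensional ones are the nil-Coxeter
algebras of finite Coxeter groups and a single type $A$ family
$NC_A(n,d)$, for which he found a basis. We give short proofs of both
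results, over any commutative ring. The proofs follow words under braid
moves. They construct no modules, and do not use the classification of
finite Coxeter groups.
\end{abstract}

\section{Introduction and main results}

This note gives a short route to Khare's classification of the
finite-dimensional generalized nil-Coxeter algebras \cite{Kh,Kh2}. The
ground ring $\bk$ is any nonzero commutative ring with $1$, and
`finite-dimensional' means finitely generated as a $\bk$-module.

Let $W$ be a Coxeter group with simple reflections $s_i$, indexed by a
finite set $I$, and let $m_{ij} \in \{2,3,\dots,\infty\}$ be the order of
$s_i s_j$ for $i \neq j$. Distinct nodes $i,j$ are \emph{neighbours} in
the diagram of $W$ if $m_{ij} \geqslant 3$. Replacing the relations
$s_i^2 = 1$ by $T_i^2 = 0$ produces the nil-Coxeter algebra, familiar from
Schubert calculus \cite{FS} and categorification \cite{Kho}. Prompted by
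Coxeter's quotients of braid groups \cite{Co} and by Marin's work on
complex reflection groups \cite{Ma}, Khare let the exponents vary.

\begin{defn}
For a tuple $\bd = (d_i)_{i \in I}$ of integers $d_i \geqslant 2$, the
\emph{generalized nil-Coxeter algebra} $NC_W(\bd)$ is the $\bk$-algebra
with generators $T_i$ ($i \in I$) and relations
\[
\underbrace{T_i T_j T_i \cdots}_{m_{ij}} =
\underbrace{T_j T_i T_j \cdots}_{m_{ij}}
\quad (i \neq j,\ m_{ij} < \infty),
\qquad\qquad T_i^{d_i} = 0 \quad (i \in I).
\]
We write $NC_A(n,d)$ for this algebra when $W = S_{n+1}$ is of type $A_n$,
with nodes $1, \dots, n$ in their usual order, and $\bd = (2,\dots,2,d)$.
\end{defn}

For $w \in W$, let $T_w$ be the product of the $T_i$ along a reduced word
for $w$; the choice of word is immaterial, by (C1) below. The first result
describes the type $A$ family.

\begin{theorem}[Khare]\label{Tbasis}
Let $n \geqslant 1$ and $d \geqslant 2$. Then $NC_A(n,d)$ is a free
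$\bk$-module of rank $n!\,(1 + n(d-1))$, with basis
\begin{equation}\label{Ebasis}
T_w, \qquad T_w T_n^k T_{n-1} T_{n-2} \cdots T_m
\qquad (w \in S_n,\ 1 \leqslant k \leqslant d-1,\
1 \leqslant m \leqslant n).
\end{equation}
For $0 < l < n$, the elements $T_1, \dots, T_l$ generate a copy of the
usual nil-Coxeter algebra of type $A_l$.
\end{theorem}

\subsection*{The classification}

The second result says that this family is the only new example.

\begin{theorem}[Khare]\label{Tclass}
Let the diagram of $W$ be connected. Then $NC_W(\bd)$ is
finite-dimensional if and only if one of the following holds:
\begin{enumerate}
\item $W$ is finite and $\bd = (2,\dots,2)$;
\item $W$ is of type $A_n$, and $\bd$ is $(2,\dots,2,d)$ or
$(d,2,\dots,2)$ with $d > 2$.
\end{enumerate}
\end{theorem}

In \cite{Kh,Kh2}, the hard part of Theorem \ref{Tbasis} is linear
independence. It is proved by defining the regular representation by
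formulas, and then verifying the relations. Theorem \ref{Tclass} is proved
there with four families of infinite-dimensional modules, and a passage
through Coxeter's list of finite types. Bhattacharya and Khare \cite{BK}
later recovered Theorem \ref{Tclass} from a classification of
nil-Temperley--Lieb quotients, taking Theorem \ref{Tbasis} from \cite{Kh}.

Here, linear independence comes from one observation. In a word for a
basis element with $k \geqslant 2$, no braid move can change the number of
letters $n$, and deleting all of them but one leaves a reduced word for a
fixed permutation (Lemma \ref{Lthick}). The classification comes from
walking along the diagram, starting at a node with $d_i \geqslant 3$,
until it stops looking like type $A$. This gives, for Coxeter groups, the
type-free proof asked for in \cite{Kh}. The extension in \cite{Kh} to
complex reflection groups is not considered here.

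Several ingredients are borrowed. Lemma \ref{Lwords} is a general fact
about monoid algebras, and word bases for these algebras already appear in
\cite[Section 2]{BK}. Our spanning argument is the standard one for Hecke
algebras of type $A$ (see \cite{Jo}), and is a shorter form of the one in
\cite{Kh,Kh2}. The periodic words in Section \ref{Sclass} are those read
around the cycles in \cite[Figure 3]{Kh2}. Periodic words admitting no
braid moves are used in a similar way by Hart \cite{Ha}.

\section{Words and braid classes}

A \emph{word} is a finite sequence of letters from $I$, and a
\emph{factor} is a block of consecutive letters. For a word
$x = i_1 \cdots i_r$ put $T_x := T_{i_1} \cdots T_{i_r}$. A \emph{braid
move} replaces a factor $iji\cdots$ of length $m_{ij} < \infty$ by the
factor $jij\cdots$ of the same length. The \emph{class} of $x$ consists of
the words reachable from $x$ by braid moves. Call a class \emph{good} if
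none of its words has a factor $i^{d_i}$, for any $i \in I$.

\begin{lemma}\label{Lwords}
The elements $T_x$, with one word $x$ chosen from each good class, form a
$\bk$-basis of $NC_W(\bd)$.
\end{lemma}

\begin{proof}
The braid relations alone define the algebra of the Artin monoid, which
has the classes as a basis. The two-sided ideal generated by the
$T_i^{d_i}$ is spanned by the classes of the words $u\, i^{d_i} v$, that
is, by the classes that are not good. The quotient is therefore free on
the remaining classes.
\end{proof}

We use just two textbook facts about Coxeter groups.
\begin{itemize}
\item[(C1)] (Tits' word property \cite[Theorem 3.3.1]{BB}.) The reduced
words for an element of $W$ form one class. The class of a non-reduced
word contains a word with a factor $ii$.

\item[(C2)] (\cite[Section 2.4]{BB}.) For $n \geqslant 2$, each element of
$S_n$ factors uniquely as $w \cdot s_{n-1} s_{n-2} \cdots s_m$ with
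$w \in S_{n-1}$ and $1 \leqslant m \leqslant n$, and its length is then
$\ell(w) + n - m$. (For $m = n$ the product of the $s_j$ is empty.)
\end{itemize}
A reduced word has no factor $ii$, so (C1) and Lemma \ref{Lwords} give the
following.

\begin{cor}\label{Cusual}
For every $\bd$, reduced words for distinct elements of $W$ lie in
distinct good classes. If $\bd = (2,\dots,2)$ there are no other good
classes, so $\{ T_w : w \in W \}$ is a basis.
\end{cor}

\section{The finite-dimensional type $A$ family}

In this section we prove Theorem \ref{Tbasis}. Since
$NC_A(1,d) = \bk[T_1]/(T_1^d)$, we take $n \geqslant 2$.

\subsection*{Spanning}

Let $R$ be the unital subalgebra generated by $T_1, \dots, T_{n-1}$, and
$R'$ the one generated by $T_1, \dots, T_{n-2}$. Then $R'$ commutes with
$T_n$. Put $C_m := T_{n-1} \cdots T_m$, with $C_n := 1$. By (C1), $R$ is
spanned by the $T_w$ with $w \in S_n$, so (C2) gives
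$R = \sum_{m=1}^n R' C_m$. Hence the span of the elements \eqref{Ebasis}
is
\[
L := R + \sum_{k \geqslant 1} R\, T_n^k R.
\]
Clearly $1 \in L$, $RL \subseteq L$ and $T_n R \subseteq L$. It remains to
see that $T_n R\, T_n^k R = \sum_m R'\, (T_n C_m T_n^k)\, R$ lies in $L$.
For $m = n$ the bracket is $T_n^{k+1}$. For $m < n$, applying
$(T_n T_{n-1}) T_n = T_{n-1} (T_n T_{n-1})$ a total of $k$ times gives
\[
T_n C_m T_n^k = T_n T_{n-1} T_n^k \, T_{n-2} \cdots T_m
= T_{n-1}^k T_n C_m \in R\, T_n R.
\]
Thus $L$ is a left ideal containing $1$, and $L = NC_A(n,d)$.

\subsection*{Linear independence}

Call a word \emph{thick} if the letter $n$ occurs in it at least twice,
and the letter $n-1$ never occurs between two letters $n$. For a thick
word $x$, let $\bar{x}$ be obtained by deleting every $n$ except the
first.

\begin{lemma}\label{Lthick}
Let $y$ be in the class of a thick word $x$. Then $y$ is thick, it has as
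many letters $n$ as $x$, and $\bar{y}$ is in the class of $\bar{x}$.
\end{lemma}

\begin{proof}
We may assume that $y$ is obtained from $x$ by one move. A thick word has
no factor $n\,(n-1)\,n$. Nor has it a factor $(n-1)\,n\,(n-1)$, because
there is a second $n$ on one side or the other. So two kinds of move
remain, and neither changes the number of letters $n$.

The move may exchange $n$ with an adjacent letter $j \leqslant n-2$. This
keeps the relative order of all letters $n$ and $n-1$, so $y$ is thick.
Either $\bar{y} = \bar{x}$, or the two differ by the same exchange.

Otherwise the move rewrites a factor not containing $n$, and keeps the set
of letters in that factor. Again $y$ is thick, and the same move takes
$\bar{x}$ to $\bar{y}$.
\end{proof}

For each $w \in S_n$ fix a reduced word $\mathbf{w}$. The elements
\eqref{Ebasis} are given by the words
\[
\mathbf{w} \qquad \text{and} \qquad
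x(w,k,m) := \mathbf{w}\; n^k\, (n-1)(n-2) \cdots m.
\]
By Lemma \ref{Lwords}, it suffices to show that these lie in distinct good
classes. By (C2) for $S_{n+1}$, the words $\mathbf{w}$ and $x(w,1,m)$ are
reduced words for distinct permutations. Corollary \ref{Cusual} takes care
of them.

Now let $2 \leqslant k \leqslant d-1$. The word $x = x(w,k,m)$ is thick,
and $\bar{x} = x(w,1,m)$. By Lemma \ref{Lthick}, every $y$ in its class
has exactly $k$ letters $n$, and $\bar{y}$ is a reduced word for
$w s_n \cdots s_m$. So $y$ has no factor $n^d$. It also has no factor $ii$
with $i < n$, since this would survive in $\bar{y}$. The class is
therefore good. It determines $k$ and $w s_n \cdots s_m$, and hence
$(w,k,m)$ by (C2). It contains none of the words $\mathbf{w}$ or
$x(w,1,m)$, as these have at most one letter $n$. So \eqref{Ebasis} is a
basis.

Finally, for $0 < l < n$ the usual nil-Coxeter algebra of type $A_l$ maps
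onto the subalgebra generated by $T_1, \dots, T_l$. This map sends the
basis $\{ T_w : w \in S_{l+1} \}$ to part of the basis \eqref{Ebasis}, so
it is an isomorphism. This proves Theorem \ref{Tbasis}. \qed

\section{There are no other finite-dimensional examples}\label{Sclass}

We now prove Theorem \ref{Tclass}. Corollary \ref{Cusual} settles the case
$\bd = (2,\dots,2)$, and the algebras in (2) are finite-dimensional by
Theorem \ref{Tbasis} and the symmetry of the diagram $A_n$. So suppose
that some node $\alpha$ has $d_\alpha \geqslant 3$, and that (2) fails. By
Lemma \ref{Lwords}, it is enough to find infinitely many good classes.

Take a longest sequence of distinct nodes $a_1 = \alpha, a_2, \dots, a_p$
(possibly $p = 1$) such that for every $j < p$,
\[
a_j \text{ has no neighbours other than } a_{j \pm 1}, \qquad
m_{a_j a_{j+1}} = 3, \qquad d_{a_{j+1}} = 2.
\]
Here and below, $a_0$ is to be ignored. Let $N$ be the set of neighbours
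of $a_p$ other than $a_{p-1}$. By the first condition, $N$ contains no
$a_j$. If $N$ were empty, connectedness would give
$I = \{ a_1, \dots, a_p \}$, and (2) would hold. So $N \neq \emptyset$.
Since the sequence cannot be extended, one of the following applies, and
we define a word $z$ accordingly:
\begin{itemize}
\item[(a)] $N$ contains two distinct nodes $b,c$; put $z := bc$.
\item[(b)] $N = \{ b \}$ and $m_{a_p b} \geqslant 4$; put $z := b$.
\item[(c)] $N = \{ b \}$, $m_{a_p b} = 3$ and $d_b \geqslant 3$; put
$z := bb$.
\end{itemize}
Set
\[
x := a_1 a_2 \cdots a_p \; z \; a_p \cdots a_2 a_1.
\]
We claim that the class of $x^r$ is good for every $r \geqslant 1$. These
classes have different lengths, so the claim proves the theorem.

Let $X_r$ consist of $x^r$ and, in case (a), of all words obtained from it
by changing some copies of $z$ to $cb$. Each $y \in X_r$ has the following
property:
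\begin{equation}\label{Eflank}
\text{the only possible factor of $y$ of the form $iji$ (allowing $i=j$)
is $a_p\, b\, a_p$, in case (b).}
\end{equation}
Indeed, an interior letter $a_j$ has $a_{j-1}$ on one side (or $\alpha$,
if $j = 1$), and $a_{j+1}$ on the other (or an element of $N$, if
$j = p$). These two letters differ. In cases (a) and (c), a letter of $z$
has $a_p$ on one side and an element of $N$ on the other.

By \eqref{Eflank}, $y$ admits no braid move of length at least $3$: such a
move would involve $a_p$ and $b$ in case (b), and then
$m_{a_p b} \geqslant 4$ would require a factor $b\, a_p\, b$ as well.
Moreover, adjacent letters of $y$ are equal or are neighbours in the
diagram, except possibly for the pairs $bc$ and $cb$ in case (a). So a
move of length $2$ can only reverse such a pair. Hence $X_r$ is closed
under braid moves, and contains the class of $x^r$.

By \eqref{Eflank} again, $y$ has no factor $iii$. Its only possible
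factors $ii$ are $\alpha\alpha$ and, in case (c), $bb$, and for these
letters $d_i \geqslant 3$. So $y$ has no factor $i^{d_i}$, and the class
of $x^r$ is good. \qed

\begin{remark}
The smallest instances of the three cases are as follows. In type $A_3$
with $\bd = (2,3,2)$, we get $T_x = T_2 T_1 T_3 T_2$. In type $B_2$ with
$\bd = (3,2)$, we get $T_x = T_1 T_2 T_1$. In type $A_2$ with
$\bd = (3,3)$, an algebra that Marin \cite{Ma} showed to be
infinite-dimensional, we get $T_x = T_1 T_2^2 T_1$. In each case the
powers of $T_x$ are linearly independent.
\end{remark}

\end{document}
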